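\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sE}{\mathcal E}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sR}{\mathcal R}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\wt}{\widetilde}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ivol}{Ivol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{definition}
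\newtheorem{con}{Conjecture}
\newtheorem{df}{Definition}
\theoremstyle{plain}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\title{Derived equivalences and pluricanonical forms:\\ finiteness and a Hurwitz bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$ and Kodaira dimension $\kappa\ge0$. Two groups act on its canonical ring
$$
R(X)=\bigoplus_{m\ge0}R_m(X),\qquad R_m(X)=H^0(X,\omega_X^m).
$$
They are the group $\Bir X$ of birational automorphisms and the group $\Aut D(X)$ of autoequivalences of the bounded derived category of coherent sheaves. The first has finite image, by a theorem of Nakamura, Ueno and Deligne. Our main purpose is to prove the same for the second, and to bound the order.

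By Theorems~\ref{finite} and~\ref{hurwitz} and Corollary~\ref{uniform}, the two images together generate a finite group of order at most
$$
c(n)\Ivol(X),\qquad\text{where }\ \Ivol(X)=\limsup_{m\to\infty}\frac{\kappa!\,\dim R_m(X)}{m^\kappa}.
$$
For $\Bir X$ and $\kappa=n$ this is the Hurwitz bound of Hacon, McKernan and Xu \cite{HMX}. In intermediate Kodaira dimension the bound appears to be new even for $\Bir X$.

The proofs rest on Theorem~\ref{periods}: a derived equivalence preserves the periods of the $m$th root of every $m$-canonical form. Another consequence is Theorem~\ref{bounded}. It implies that a variety with semiample canonical class has only finitely many Fourier--Mukai partners in each bounded family. For these varieties Kawamata's Conjecture~\ref{kawamata} is thereby reduced to boundedness, which we do not prove.

The four theorems use only published results. Two recent preprints, on good minimal models \cite{OAI} and on ranks of Hodge structures \cite{HLS}, enter only in Corollaries~\ref{uniform} and~\ref{partners}. Without them, the constant $c$ depends also on a Betti number attached to the Iitaka fiber.

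The ground field is $\C$. Equivalences are exact and $\C$-linear, and functors on complexes are derived. For the basic facts on Fourier--Mukai transforms we refer to \cite{H}.

\section{Transcendental lattices}

In this section $M,N$ are smooth projective varieties of pure dimension $n$, possibly disconnected. Here and later, $p,q$ denote the two projections of a product.

\begin{df}[Transcendental lattice]
Let $T(M)\subseteq H^n(M,\Q)$ be the smallest Hodge substructure whose complexification contains $H^{n,0}(M)$. Let $K^*(M)=K^0(M)\oplus K^1(M)$ be the topological $K$-theory of $M$. Put
$$
L(M)=\Big\{x\in H^n(M,\Q)\ \Big|\ \int_Mx\cup\ch a\in\Z\text{ for all }a\in K^*(M)\Big\}.
$$
This is a lattice of full rank in $H^n(M,\Q)$, and it depends only on the oriented manifold $M$. The {\em transcendental lattice} is $\Lambda(M)=L(M)\cap T(M)$.
\end{df}

\paragraph{Properties of $T(M)$.}
(T1) A morphism of Hodge structures which kills $H^{n,0}(M)$ kills $T(M)$. This applies to the cup product with an algebraic class of positive codimension. Hence $T(M)$ is primitive for every ample class, and the intersection form polarizes it, up to sign.

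(T2) The Hodge isometries of $\Lambda(M)$ form a finite group, because they preserve the positive definite Hodge form.

(T3) For a dense Zariski open $U\subseteq M$, the map $T(M)\to H^n(U,\Q)$ is injective. Indeed, its kernel is a Hodge substructure supported on a divisor, so it has no $(n,0)$-part. The orthogonal complement of the kernel then contains $H^{n,0}(M)$ after complexification, and so it is all of $T(M)$.

\medskip
An $n$-cycle $\Gamma$ on $M\times N$ with rational coefficients defines morphisms of Hodge structures
$$
\Gamma_*\colon T(M)\to T(N),\ x\mapsto q_*(\Gamma\cup p^*x),\qquad
\Gamma^*\colon T(N)\to T(M),\ y\mapsto p_*(\Gamma\cup q^*y).
$$
They are adjoint for the intersection forms. Call a component of $\Gamma$ {\em dominant} if its images in $M$ and in $N$ have dimension $n$. A dominant component acts on holomorphic $n$-forms by pullback followed by trace. The other components act by zero on these forms, and hence on $T$.

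\begin{lemma}\label{kernels}
Let $\sE\in D(M\times N)$ and $\Gamma=\ch_n\sE$.
\begin{description}
\item{\rm (1)} The assignment $\sE\mapsto\Gamma_*$ takes convolution to composition, and the structure sheaf of the diagonal to the identity.
\item{\rm (2)} $\Gamma_*\Lambda(M)\subseteq\Lambda(N)$ and $\Gamma^*\Lambda(N)\subseteq\Lambda(M)$.
\item{\rm (3)} $\Gamma_*$ is determined by the restriction of $\sE$ to $U\times V$, for any dense open $U\subseteq M$ and $V\subseteq N$.
\end{description}
\end{lemma}

\begin{proof}
By the Grothendieck--Riemann--Roch theorem, (1) holds for the transform
$$
x\mapsto q_*\big(\ch\sE\cup p^*(x\cup\td M)\big)
$$
on the total cohomology. For $x\in T(M)$ we have $x\cup\td M=x$ by (T1). The class $\ch_k\sE$ sends $H^{n,0}(M)$ to $H^{k,k-n}(N)$, which is zero for $k\ne n$. So the transform restricts to $\Gamma_*$ on $T(M)$, and (1) follows.

Let $a\in K^*(N)$ and $a'=p_!(\sE\cdot q^*a)\in K^*(M)$. The differentiable Riemann--Roch theorem \cite{AH} gives
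$\ch a'=p_*(\ch\sE\cup q^*(\ch a\cup\td N))$. Hence, for $x\in T(M)$,
$$
\int_Mx\cup\ch a'=\int_N\Gamma_*x\cup\ch a\cup\td N=\int_N\Gamma_*x\cup\ch a.
$$
This gives the first inclusion of (2), and the second is symmetric.

The restriction of $\sE$ to $U\times V$ determines $\Gamma$ in the Chow group up to cycles supported outside $U\times V$. These have no dominant components, whence (3).
\end{proof}

For $A\in D(M)$, denote by
$$
\Tr_M\colon\Ext^n(A,A\otimes\omega_M)\xrightarrow{\ \tr\ }H^n(M,\omega_M)\to\C
$$
the trace of Serre duality. The next formula is a case of the description of forms on a parameter space by Atiyah classes; compare \cite{KM}, \cite{MS}.

\begin{lemma}\label{trace}
Let $\sE\in D(M\times N)$ and $\Gamma=\ch_n\sE$, and let $\Psi\colon D(N)\to D(M)$ be the transform with kernel $\sE$. Then, for $y\in N$, $\xi\in\Ext^n(\sO_y,\sO_y)$ and $\eta\in H^0(M,\omega_M)$,
$$
\Tr_M(\Psi(\xi)\otimes\eta)=\Tr_N(\xi\otimes\Gamma_*\eta).
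$$
\end{lemma}

\begin{proof}
The algebra $\Ext^*(\sO_y,\sO_y)$ is the exterior algebra of the tangent space at $y$. So we may take $\xi=v_1\cdots v_n$ with tangent vectors $v_i$.

We use two standard facts on the Atiyah class $\mathrm{at}(\sE)$; see \cite{BF}. First, $\Gamma\in H^n(\Omega^n_{M\times N})$ is a universal nonzero multiple of $\tr(\mathrm{at}(\sE)^n)$. Second, the restriction of $\mathrm{at}(\sE)$ to $M\times\{y\}$, contracted with $v_i$, is up to a universal sign the Kodaira--Spencer class $\Psi(v_i)\in\Ext^1(\Psi\sO_y,\Psi\sO_y)$.

Take the K\"unneth component of $\Gamma$ in $H^n(M,\sO_M)\otimes H^0(N,\omega_N)$ and evaluate it on $v_1\wedge\dots\wedge v_n$. By these two facts, the result is a universal multiple of the alternation of $\tr(\Psi(v_1)\cdots\Psi(v_n))$. The $v_i$ anticommute, so this alternation is $\tr\Psi(\xi)$. Therefore
$$
(\Gamma_*\eta)_y(v_1,\dots,v_n)=\varepsilon_n\Tr_M(\Psi(\xi)\otimes\eta),
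$$
where $\varepsilon_n\ne0$ depends only on $n$. The same formula, for the diagonal of $N$ and the form $\Gamma_*\eta$, shows that the left side equals $\varepsilon_n\Tr_N(\xi\otimes\Gamma_*\eta)$.
\end{proof}

\section{Roots of differentials}

From now on $X,Y$ are connected smooth projective varieties of dimension $n$ and nonnegative Kodaira dimension. The {\em Iitaka field} $I(X)\subseteq\C(X)$ consists of the ratios of pluricanonical forms of equal degree. An isomorphism $\varphi\colon R(X)\to R(Y)$ of graded algebras induces an isomorphism $I(X)\to I(Y)$, denoted by the same letter.

\begin{df}[Root]
Let $0\ne s\in R_m(X)$ with $m>0$. Put $U_s=X\setminus\Supp\dv s$ and
$$
\wt U_s=\{(x,w)\mid x\in U_s,\ w\in\omega_X|_x,\ w^m=s(x)\}.
$$
This is a cyclic \'etale cover of $U_s$ of degree $m$, possibly disconnected. It carries a tautological nowhere vanishing $n$-form $\omega_s$. Let $X_s$ be a smooth projective compactification of $\wt U_s$ which maps to $X$. The form $\omega_s$ is holomorphic on $X_s$, because its $m$th power is the pullback of $s$. The pair $(X_s,\omega_s)$ is the {\em root} of $s$.
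\end{df}

\begin{df}[Admissible isomorphism]
An isomorphism $\varphi\colon R(X)\to R(Y)$ of graded algebras is {\em admissible} if, for every nonzero homogeneous $s$ of positive degree and $t=\varphi(s)$, there is an $n$-cycle $\Gamma$ on $X_s\times Y_t$ with rational coefficients such that
\begin{description}
\item{\rm (a)} $\Gamma_*$ is an isometry of $\Lambda(X_s)$ onto $\Lambda(Y_t)$;
\item{\rm (b)} $\Gamma_*\omega_s=\omega_t$; and
\item{\rm (c)} every component of $\Gamma$ is dominant, and $p^*h=q^*\varphi(h)$ on it for all $h\in I(X)$.
\end{description}
\end{df}

The graph of a birational map satisfies (a), by Lemma~\ref{kernels}(2) for its structure sheaf. So the definition is independent of the models $X_s,Y_t$, and a birational map $X\dashrightarrow Y$ induces an admissible isomorphism.

By (a) and adjointness, $\Gamma^*=\Gamma_*^{-1}$. Hence the inverse of an admissible isomorphism is admissible. So is a composition. To see this, compose the cycles over a dense open subset of the middle variety over which their components are finite and \'etale. The actions on holomorphic forms then compose, and so do the actions on $T$ by (T1).

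Thus the admissible automorphisms of $R(X)$ form a group. We denote it by $G(X)$. It is a birational invariant of $X$.

\paragraph{Action of an equivalence.}
We recall the construction of \cite{O}; see also \cite[Proposition~6.1]{H}. An equivalence $\Psi\colon D(Y)\to D(X)$ has a kernel $P\in D(X\times Y)$, and the transform in the opposite direction with the same kernel is also an equivalence. Multiplication gives bijections
$$
R_m(X)\to\Hom(P,P\otimes p^*\omega_X^m),\qquad R_m(Y)\to\Hom(P,P\otimes q^*\omega_Y^m).
$$
Since $\Psi$ commutes with the Serre functors, there is an isomorphism
$$
\tau\colon P\otimes q^*\omega_Y\to P\otimes p^*\omega_X,
$$
unique up to a scalar. The scalar is fixed by compatibility with Serre duality. We need this compatibility only for points:
\begin{equation}\label{serre}
\Tr_X(\tau\circ\Psi(\xi))=\Tr_Y\xi\qquad\text{for }y\in Y,\ \xi\in\Ext^n(\sO_y,\sO_y\otimes\omega_Y).
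\end{equation}
(The isomorphism of functors given by any $\tau$ differs from the trace preserving one by an automorphism of the identity functor of $D(Y)$. That automorphism is a scalar on $\sO_Y$, and so it is the same scalar on each quotient $\sO_y$.)

The {\em induced isomorphism} $\varphi\colon R(X)\to R(Y)$ is defined by
\begin{equation}\label{induced}
\tau^m\circ(1\otimes q^*\varphi(s))=1\otimes p^*s,\qquad s\in R_m(X).
\end{equation}
Other sign conventions for shifts can change $\varphi$ by the automorphism $s\mapsto(-1)^ms$. This automorphism is admissible, with $\Gamma$ equal to minus the diagonal, so these conventions play no role.

\begin{thm}\label{periods}
The isomorphism of canonical rings induced by a derived equivalence is admissible.
\end{thm}

Step~1 below is an argument of Kawamata \cite{K02} and Toda \cite{T}. Step~2 adapts to open varieties the lifting of equivalences to cyclic \'etale covers, due to Bridgeland and Maciocia \cite{BM} and to Lombardi and Popa \cite{LP}.

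\begin{proof}
Fix $0\ne s\in R_m(X)$ and put $t=\varphi(s)$. Write $\pi\colon\wt U\to U\subseteq X$ and $\rho\colon\wt V\to V\subseteq Y$ for the covers defined by $s$ and $t$.

Step 1. The support of $P$.
By (\ref{induced}), the cones of $1\otimes p^*s$ and $1\otimes q^*t$ are isomorphic. Comparing their supports, we obtain
\begin{equation}\label{support}
s(x)=0\iff\varphi(s)(y)=0\qquad\text{for }(x,y)\in\Supp P.
\end{equation}
Hence $\Sigma=\Supp P\cap(U\times V)$ is proper over $U$ and over $V$.

Now apply (\ref{support}) to the forms $s'-cs^k$, where $s'\in R_{mk}(X)$ and $c\in\C$. It shows that
\begin{equation}\label{functions}
p^*(s'/s^k)=q^*\varphi(s'/s^k)\quad\text{at every point of }\Sigma.
\end{equation}
The functions $s'/s^k$ generate the field $I(X)$.

Step 2. Lifting the kernel.
Let $P'$ be the pullback of $P$ to $\wt U\times\wt V$. The forms $\omega_s,\omega_t$ trivialize the two canonical bundles there. So
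$$
u=\omega_s^{-1}\circ\tau\circ\omega_t
$$
is an automorphism of $P'$, and $u^m=1$ by (\ref{induced}). Idempotents split in the bounded derived category. Therefore $P'=\bigoplus_{\zeta^m=1}P_\zeta$, where $u$ acts on $P_\zeta$ by $\zeta$.

A deck transformation of $\pi$ multiplies $\omega_s$ by an $m$th root of unity. Hence the deck group permutes the $P_\zeta$ simply transitively. The same holds for $\rho$. It follows that the maps adjoint to the projection $P'\to P_1$ are isomorphisms
\begin{equation}\label{descent}
(1\times\rho)^*P\cong(\pi\times1)_*P_1,\qquad(\pi\times1)^*P\cong(1\times\rho)_*P_1.
\end{equation}
Indeed, on $\wt U\times\wt V$ each of them becomes the decomposition $P'\cong\bigoplus P_\zeta$. For the transform $\wt\Psi\colon D(\wt V)\to D(\wt U)$ with kernel $P_1$, this means that
\begin{equation}\label{lift}
\Psi\rho_*\cong\pi_*\wt\Psi,\qquad\pi^*\Psi\cong\wt\Psi\rho^*.
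\end{equation}
Since $u=1$ on $P_1$, the first isomorphism in (\ref{descent}) takes $\tau\circ\omega_t$ to multiplication by $\omega_s$.

Extend $P_1$ to a complex $\sE\in D(X_s\times Y_t)$ supported on the closure of $\Supp P_1$. To do this, first extend by zero over the complement of that closure, and then take any bounded coherent extension. By the properness in Step~1, the restrictions of $\sE$ to $X_s\times\wt V$ and to $\wt U\times Y_t$ are the extensions of $P_1$ by zero. So the transform $\overline\Psi\colon D(Y_t)\to D(X_s)$ with kernel $\sE$ agrees with $\wt\Psi$ on complexes supported at points of $\wt V$. It takes them to complexes with proper support in $\wt U$.

Represent $\ch_n\sE$ by a cycle supported on $\Supp\sE$, and let $\Gamma$ be its dominant part. Condition (c) holds by (\ref{functions}).

Step 3. Condition (a).
Let $\wt y\in\wt V$, $y=\rho(\wt y)$ and $y'\in V$. By (\ref{lift}) and adjunction,
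\begin{align*}
\bigoplus_{\rho(\wt y')=y'}\Ext^*(\wt\Psi\sO_{\wt y'},\wt\Psi\sO_{\wt y})
&=\Ext^*(\pi^*\Psi\sO_{y'},\wt\Psi\sO_{\wt y})\\
&=\Ext^*(\Psi\sO_{y'},\Psi\sO_y)=\Ext^*(\sO_{y'},\sO_y).
\end{align*}
Moreover, $\wt\Psi$ is injective on $\Ext^*(\sO_{\wt y},\sO_{\wt y})$, because $\pi_*\wt\Psi\cong\Psi\rho_*$ is. Counting dimensions, we find that $\overline\Psi$ is bijective on $\Ext^*(\sO_{\wt y'},\sO_{\wt y})$ for all $\wt y,\wt y'\in\wt V$.

Let $\overline\Psi{}^R$ be the right adjoint of $\overline\Psi$. The cone of the unit $\sO_{\wt y}\to\overline\Psi{}^R\overline\Psi\sO_{\wt y}$ thus receives no nonzero morphism, of any degree, from a point sheaf of $\wt V$. So the unit is an isomorphism on $\wt V$. Consequently the kernel of $\overline\Psi{}^R\overline\Psi$ restricts on $\wt V\times\wt V$ to a line bundle on the diagonal; compare \cite[Corollary~5.23]{H}. By Lemma~\ref{kernels}, this kernel acts identically on $T(Y_t)$.

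The kernel of $\overline\Psi{}^R$ is $\sE^\vee\otimes q^*\omega_{Y_t}[n]$. We have $\ch_n(\sE^\vee[n])=\ch_n\sE$, and a twist by a line bundle acts identically on $T(Y_t)$ by (T1). So $\overline\Psi{}^R$ acts on $T$ by $\Gamma_*$, while $\overline\Psi$ acts by $\Gamma^*$. We obtain $\Gamma_*\Gamma^*=1$.

This argument did not use the normalization (\ref{serre}). If we interchange $X$ and $Y$ and replace $\tau$ by $\tau^{-1}$, then $P_1$ is unchanged. Hence also $\Gamma^*\Gamma_*=1$. The two maps are adjoint, so they are isometries. Both preserve the lattices by Lemma~\ref{kernels}(2). This proves (a).

Step 4. Condition (b).
On complexes with proper support, the trace of Serre duality commutes with direct image under a finite \'etale map. Take $\wt y\in\wt V$ and $0\ne\xi\in\Ext^n(\sO_{\wt y},\sO_{\wt y})$. Then
\begin{align*}
\Tr_{Y_t}(\xi\otimes\Gamma_*\omega_s)
&=\Tr_{X_s}(\wt\Psi(\xi)\otimes\omega_s)&&\text{by Lemma~\ref{trace}}\\
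&=\Tr_X\big(\pi_*(\wt\Psi(\xi)\otimes\omega_s)\big)\\
&=\Tr_X\big(\tau\circ\Psi\rho_*(\xi\otimes\omega_t)\big)&&\text{by Step 2}\\
&=\Tr_Y\big(\rho_*(\xi\otimes\omega_t)\big)&&\text{by (\ref{serre})}\\
&=\Tr_{Y_t}(\xi\otimes\omega_t).
\end{align*}
By Serre duality, $\Gamma_*\omega_s$ and $\omega_t$ have the same value at $\wt y$. Hence they are equal.
\end{proof}

\section{Representation on the canonical ring}

For birational automorphisms, finiteness of the pluricanonical representation is due to Nakamura, Ueno and Deligne \cite{NU}, \cite[Theorem~14.10]{U}. A version for pairs is proved in \cite{FG}. For autoequivalences, finiteness follows from \cite{BO} when $K_X$ is ample, and from \cite{K02} when $K_X$ is big; in these cases an equivalence induces a birational map. In degree $m=1$ it can be read off from the action on cohomology \cite{MS}. We know of no earlier proof in general. With Theorem~\ref{periods} in hand, the classical argument by an invariant norm and Burnside's theorem applies.

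\paragraph{The norm.}
For $0\ne s\in R_m(X)$ put
$$
\Vert s\Vert=\int_X|s|^{2/m}=\frac1m\Big|\int_{X_s}\omega_s\wedge\overline{\omega_s}\Big|,
$$
and put $\Vert0\Vert=0$. This function is continuous on $R_m(X)$, positive away from $0$, and satisfies $\Vert\lambda s\Vert=|\lambda|^{2/m}\Vert s\Vert$. Admissible isomorphisms preserve it, by (a) and (b).

\begin{thm}\label{finite}
The group $G(X)$ is finite. In particular, the images of $\Bir X$ and $\Aut D(X)$ generate a finite group of automorphisms of $R(X)$.
\end{thm}

\begin{proof}
The field of fractions of $R(X)$ is finitely generated. So an automorphism of $R(X)$ is determined by its action on finitely many $R_m(X)$. It suffices to prove that the image $G_m$ of $G(X)$ in $\mathrm{GL}(R_m(X))$ is finite for each $m>0$.

Step 1. The group $G_m$ preserves the norm, so it is bounded. Hence its elements are diagonalizable.

Step 2. Suppose that $g(s)=\lambda^ms$ with $g\in G(X)$, $0\ne s\in R_m(X)$ and $\lambda\in\C^*$. Multiplication by $\lambda$ in the fibers of $\omega_X$ identifies the root of $g(s)$ with $(X_s,\lambda\omega_s)$. So $\lambda$ is an eigenvalue of a Hodge isometry of $\Lambda(X_s)$. By (T2) and (T3), it is a root of unity of degree at most $\dim H^n(\wt U_s,\Q)$ over $\Q$.

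Step 3. The varieties $\wt U_s$ are the fibers of one algebraic morphism with base $R_m(X)\setminus\{0\}$. Their Betti numbers are therefore bounded. Only finitely many roots of unity have bounded degree, so Steps~1 and~2 show that $G_m$ has finite exponent. A complex linear group of finite exponent is finite, by Burnside's theorem.
\end{proof}

\section{Periods over the Iitaka base}

Let $Z$ be a smooth projective model of $I(X)$. After a birational modification of $X$, we have a morphism $f\colon X\to Z$. This is the Iitaka fibration. Its fibers are connected, $\dim Z=\kappa$, and a very general fiber $F$ has Kodaira dimension $0$.

Let $b$ be the greatest common divisor of the degrees $m$ with $R_m(X)\ne0$. For a positive multiple $m$ of $b$, let $\sR_m$ be the set of homogeneous fractions of $R(X)$ of degree $m$. It is a line over $I(X)$, consisting of rational $m$-canonical forms. For all large $k$ we have $R_{mk}(X)\ne0$. So a power of any $s\in\sR_m$ lies in $I(X)\cdot R(X)$, and $s$ is regular over a dense open subset of $Z$. The root $(X_s,\omega_s)$ of a nonzero $s\in\sR_m$ is defined as before, but now $\omega_s$ may have vertical poles.

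The number $b$ is also the least $j>0$ with $H^0(F,jK_F)\ne0$. Indeed, $j=b$ has this property by what was just said. For any such $j$ and a sufficiently ample effective divisor $A$ on $Z$, the system $|jK_X+f^*A|$ is nonempty. So is $|lK_X-f^*A|$ for some $l$. Then $R_l(X)$ and $R_{l+j}(X)$ are nonzero, and $b$ divides $j$.

Let $\wt F$ be the root of a nonzero $b$-canonical form on $F$. Put
$$
\beta(X)=\dim T(\wt F).
$$
This is at most the middle Betti number of $\wt F$, which is the invariant used in \cite{FM} and \cite{BZ}.

\begin{df}[Relative periods]
Let $0\ne s\in\sR_m$. Take a dense open $Z^\circ\subseteq Z$ over which $X_s$ is smooth and $\omega_s$ is regular. Let $\gamma$ be a flat local section of the rational homology of the fibers of $X_s$ in degree $n-\kappa$. Integration along the fibers gives a holomorphic $\kappa$-form $\int_\gamma\omega_s$ on an open subset of $Z^\circ$. These forms make up a local system of $\Q$-vector spaces
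$$
\sP(s)\subset\omega_{Z^\circ}^{\rm an}.
$$
We also put $\nu(s)=f_*|s|^{2/m}$, a volume form on $Z^\circ$. Both objects are considered up to shrinking $Z^\circ$. They do not depend on the models of $X$ and $X_s$.
\end{df}

\paragraph{Properties of the periods.}
Write $\zeta_m=e^{2\pi i/m}$.

(P1) $\sP(s)$ is a nonzero local system of $\Q(\zeta_m)$-vector spaces, because deck transformations multiply $\omega_s$ by the powers of $\zeta_m$.

(P2) For $h\in I(X)^*$ and $k>0$,
$$
\sP(hs^k)=h^{1/mk}\,\Q(\zeta_{mk})\sP(s),\qquad\nu(hs^k)=|h|^{2/mk}\nu(s).
$$
Indeed, after $h^{1/mk}$ is adjoined to the base, $X_{hs^k}$ becomes birational to a union of $k$ copies of $X_s$. The tautological forms on these copies are $\zeta_{mk}^jh^{1/mk}\omega_s$ for $0\le j<k$.

(P3) Locally, $\nu(s)$ is a linear combination with constant coefficients of forms $\eta\wedge\overline{\eta'}$ with $\eta,\eta'\in\sP(s)$. This is Poincar\'e duality on the fibers.

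(P4) We have $[\Q(\zeta_b):\Q]\le\beta(X)$, and the rank of $\sP(s)$ over $\Q(\zeta_m)$ is at most $\beta(X)$. To see this, first let $m=b$. Evaluation at a very general point is injective on $\sP(s)$. Its image is the space of rational periods of a holomorphic top form on $\wt F$. So the rank over $\Q$ is at most $\beta(X)$. Now use (P1) and (P2).

\begin{prop}\label{relative}
Let $\varphi\colon R(X)\to R(Y)$ be admissible, and use it to identify $I(X)$ with $I(Y)$. Then $\sP(\varphi(s))=\sP(s)$ and $\nu(\varphi(s))=\nu(s)$ for every $m>0$ and $0\ne s\in R_m(X)$.
\end{prop}

\begin{proof}
Put $t=\varphi(s)$ and write $\Gamma=\sum c_i\Gamma_i$. Let $p_i\colon W_i\to X_s$ and $q_i\colon W_i\to Y_t$ be the projections from a resolution of $\Gamma_i$. By (c), they are generically finite morphisms over $Z$. By (a) and (b),
$$
\omega_t=\sum c_i\,q_{i*}p_i^*\omega_s,\qquad\omega_s=\sum c_i\,p_{i*}q_i^*\omega_t.
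$$
Shrink $Z^\circ$ so that all these varieties are smooth over it, and $p_i,q_i$ are generically \'etale on each fiber. Then
$$
\int_\gamma\omega_t=\int_{\gamma'}\omega_s,\qquad\text{where }\gamma'=\sum c_i\,p_{i*}q_i^*\gamma
$$
is formed fiberwise and is again flat. So $\sP(t)\subseteq\sP(s)$, and the converse inclusion is symmetric.

Next consider the direct image on $Z^\circ$ of $\sum c_i\,p_i^*\omega_s\wedge q_i^*\overline{\omega_t}$. Computed through $Y_t$, it is the direct image of $\omega_t\wedge\overline{\omega_t}$. Computed through $X_s$, it is that of $\omega_s\wedge\overline{\omega_s}$. Hence $\nu(t)=\nu(s)$.
\end{proof}

The following estimate is well known; see \cite{BJ} for much finer results.

\begin{lemma}\label{growth}
Let $z\colon M\to\Delta$ be a projective morphism from a complex manifold onto a disc, flat and smooth over $\Delta\setminus\{0\}$. Let $\sigma$ be a meromorphic $m$-canonical form on $M$, nonzero on each component and holomorphic outside the central fiber $M_0$. Let $a$ be the log canonical threshold of $M_0$ for the subpair $(M,-\frac1m\dv\sigma)$. Then the direct image of $|\sigma|^{2/m}$ is
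$$
|z|^{2(a-1)+o(1)}\,|dz|^2\qquad\text{as }z\to0.
$$
\end{lemma}

\begin{proof}
Pass to a log resolution. Write $M_0=\sum e_iD_i$ and $w_i=1+\frac1m\ord_{D_i}\sigma$, so that $a=\min w_i/e_i$. Cover $M_0$ by finitely many polydiscs on which $z=\prod x_i^{e_i}$ and $|\sigma|^{2/m}$ is comparable to
$$
\prod|x_i|^{2w_i}|dx_i/x_i|^2\ \prod|y_j|^{2u_j}|dy_j|^2,\qquad u_j\ge0.
$$
Put $t_i=-\log|x_i|$. The contribution of a polydisc is comparable to $|dz/z|^2$ times the integral of $\exp(-2\sum w_it_i)$ over the simplex $\sum e_it_i=-\log|z|$, $t_i\ge\text{const}$. This integral is $|z|^{2\min(w_i/e_i)+o(1)}$, with the minimum taken over the indices occurring in the polydisc.
\end{proof}

\section{Bounding the order}

Hacon, McKernan and Xu \cite{HMX} proved that $|\Bir X|\le c(n)\vol(K_X)$ for $X$ of general type. They bound from below the volume of the quotient pair. At the other extreme, for log Calabi--Yau pairs, the characters of crepant birational maps were bounded in \cite{JL} for surfaces, and recently in all dimensions; see \cite[Corollary~1.5]{HLS} and the references there.

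We follow the plan of \cite{HMX} on the Iitaka base. The difficulty is that $G(X)$ need not act on $X$, so there is no quotient fibration. The relative periods take its place.

\begin{thm}\label{hurwitz}
There is a constant $c(\kappa,\beta)$ such that
$$
|G(X)|\le c(\kappa,\beta)\Ivol(X)
$$
for every smooth projective variety $X$ with $\kappa(X)=\kappa\ge0$ and $\beta(X)\le\beta$.
\end{thm}

The proof uses the following two results.

\paragraph{Nefness of the moduli part} (Kawamata; Ambro \cite[Theorem~0.2]{Am}).
Let $f\colon X\to Z$ be a contraction of smooth projective varieties with general fiber $F$. Let $\Delta$ be a $\Q$-divisor with simple normal crossing support, not necessarily effective. Suppose that $K_X+\Delta\sim_\Q0$, that the horizontal coefficients of $\Delta$ are less than $1$, and that $h^0(F,\lceil-\Delta\rceil|_F)=1$. For a prime divisor $E$ on a model of $Z$, let $a_E$ be the log canonical threshold of its pullback, over the generic point of $E$, for the crepant transform of $(X,\Delta)$. Then, on some smooth projective model $Z'$, the divisor
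$$
M_{Z'}=-K_{Z'}-\sum(1-a_E)E
$$
is nef, and the divisor defined by the same formula on any higher model is its pullback.

\paragraph{Effective birationality} (Birkar and Zhang \cite[Theorem~1.3]{BZ}).
Let $(W,B)$ be a projective log canonical pair of dimension $d$ whose coefficients lie in a set $\Theta$ with the descending chain condition. Suppose that $rM$ is a nef Cartier divisor and that $K_W+B+M$ is big. Then $|\lfloor l(K_W+B+M)\rfloor|$ defines a birational map for some $l=l(\Theta,d,r)$.

\begin{lemma}\label{cyclotomic}
Let $\lambda$ be a root of unity whose degree over $\Q(\zeta_{mk})$ is at most $\beta$ for all large $k$. Then the order of $\lambda$ is bounded in terms of $m$ and $\beta$.
\end{lemma}

\begin{proof}
Take a large prime $k$ which divides neither $m$ nor the order of $\lambda$. Then $\lambda$ has the same degree over $\Q(\zeta_{mk})$ as over $\Q(\zeta_m)$. So its degree over $\Q$ is at most $m\beta$.
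\end{proof}

\begin{proof}[Proof of Theorem~\ref{hurwitz}]
Write $G=G(X)$ and $I=I(X)$. The group $G$ is finite by Theorem~\ref{finite}. In this proof {\em bounded} means bounded in terms of $\kappa$ and $\beta$. By (P4), $b$ is bounded.

Step 1. The kernel $G_0$ of the action on $I$ has bounded order.
It acts faithfully and $I$-linearly on the line $\sR_b$. Being finite, it acts by roots of unity. Let $g\in G_0$ act by $\lambda^b$. For large $k$, take $0\ne s\in R_{bk}(X)$. Then $g(s)=\lambda^{bk}s$. By (P2) and Proposition~\ref{relative},
$$
\lambda\sP(s)=\sP(g(s))=\sP(s).
$$
By (P4), $\lambda$ has degree at most $\beta$ over $\Q(\zeta_{bk})$. Now apply Lemma~\ref{cyclotomic}.

If $\kappa=0$, then $G=G_0$ and $\Ivol(X)=1$, and we are done. Suppose that $\kappa>0$.

Step 2. Descent of the periods.
Put $m=b|G_0|$, $\overline G=G/G_0$ and $I_0=I^{\overline G}$. The number $m$ is bounded. The group $G_0$ acts trivially on $\sR_m$, and the Galois group $\overline G$ of $I/I_0$ acts on it semilinearly. By Hilbert's Theorem~90 there is an invariant form $0\ne\sigma\in\sR_m$.

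For each large $k$, choose $h\in I^*$ with $h\sigma^k\in R_{mk}(X)$. An element $g\in G$ takes this form to $g(h)\sigma^k$. Apply Proposition~\ref{relative} and cancel the factors coming from $g(h)$ by (P2). We find that
$$
\sQ_k=\Q(\zeta_{mk})\sP(\sigma)\qquad\text{and}\qquad\nu(\sigma)
$$
are invariant under the birational action of $\overline G$ on $Z$. So is the complex span $\sQ=\C\sP(\sigma)\subset\omega^{\rm an}_{Z^\circ}$.

Shrink $Z^\circ$ so that $\overline G$ acts on it regularly and freely. Then $\sQ_k$, $\sQ$ and $\nu(\sigma)$ descend to $W^\circ=Z^\circ/\overline G$, and we keep their names. On $W^\circ$, the local system $\sQ_k$ has rank at most $\beta$ over $\Q(\zeta_{mk})$, and $\sQ$ is a quotient of $\sQ_k\otimes_{\Q(\zeta_{mk})}\C$.

Step 3. Thresholds.
Let $E$ be a prime divisor on a smooth projective model of $I$ or of $I_0$. Take a smooth projective model $X'$ of $X$ which maps to that model, and on which $\dv\sigma$ and the pullback of $E$ together have simple normal crossing support. Write this pullback over the generic point of $E$ as $\sum e_DD$, and put
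$$
a_E=\min_D\frac{1+\frac1m\ord_D\sigma}{e_D},\qquad c_E=\min_D\frac{\frac1m\ord_D\sigma}{e_D}.
$$
Here $\sigma$ is regarded as a rational section of $\omega_{X'}^m$.

Neither number depends on $X'$. The first is the log canonical threshold for the subpair $(X',-\frac1m\dv\sigma)$. The second is characterized as follows. For $k>0$ and a nonzero rational function $h$ on the model,
\begin{equation}\label{regular}
h\sigma^k\text{ is regular over the generic point of }E\iff\ord_Eh+kmc_E\ge0.
\end{equation}

Take coordinates $z_1,\dots,z_\kappa$ at a general point of $E=\{z_1=0\}$. Apply Lemma~\ref{growth} over a general transversal disc. It shows that the density of $\nu(\sigma)$ along the disc is
\begin{equation}\label{density}
|z_1|^{2(a_E-1)+o(1)}.
\end{equation}
This holds for $I_0$ as well as for $I$, because the direct image of $|\sigma|^{2/m}$ on $W^\circ$ is $|\overline G|\,\nu(\sigma)$.

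Suppose that a prime divisor $E'$ for $I$ lies over a prime divisor $E$ for $I_0$ with ramification index $r$. The form $\nu(\sigma)$ on $Z^\circ$ is the pullback of the one on $W^\circ$. So (\ref{density}) gives
\begin{equation}\label{ramification}
a_{E'}=ra_E.
\end{equation}

Step 4. There is a bounded $N$ such that $2Na_E\in\Z$ for every prime divisor $E$ for $I_0$.
Consider the local monodromy of $\sQ$ around $E$. Its $r$th power is a local monodromy around $E'$. On $Z^\circ$ the system $\sQ$ is a quotient of the homology of a smooth projective family. By the monodromy theorem, the eigenvalues are therefore roots of unity.

By Step~2, each eigenvalue has degree at most $\beta$ over $\Q(\zeta_{mk})$ for all large $k$. By Lemma~\ref{cyclotomic}, their orders divide a bounded number $N$.

Periods have moderate growth, by the regularity of the Gauss--Manin connection. So on the transversal disc the coefficient of a section of $\sQ$ is a polynomial in $\log z_1$ whose coefficients are meromorphic functions of $z_1^{1/N}$. By (P3), the density of $\nu(\sigma)$ along the ray $z_1>0$ has an expansion of the same kind. Its leading exponent lies in $\frac1N\Z$. By (\ref{density}), this exponent is $2(a_E-1)$.

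Step 5. The nef part on the quotient.
Fix a nonzero rational $\kappa$-form $\theta$ of the field $I_0$. Use it to define the canonical divisors of all models of $I_0$ and of $I$. On each of these models define a $\Q$-divisor $M$ by
$$
\mult_EM=a_E-1-\ord_E\theta.
$$

On models of $I$ this is the moduli part for $\Delta=-\frac1m\dv\sigma$. The hypotheses for nefness hold on a log resolution. Indeed, the horizontal coefficients of $\Delta$ are nonpositive, and $h^0(F,\lceil-\Delta\rceil|_F)=1$ because
$$
0\le\lceil-\Delta\rceil|_F\le\dv\sigma|_F\sim mK_F
$$
and $\kappa(F)=0$. Choose the model $Z'$ in the nefness theorem so that $\overline G$ acts on it regularly.

For $E'$ over $E$ as in Step~3, we have $1+\ord_{E'}\theta=r(1+\ord_E\theta)$. With (\ref{ramification}), this gives
$$
\mult_{E'}M=r\mult_EM.
$$
Hence $M_{Z'}$ is the pullback of a nef $\Q$-Cartier divisor on $W_0=Z'/\overline G$. The same equation shows that the pullback of this divisor to any smooth projective model $W\to W_0$ is $M_W$. By Step~4, $2NM_W$ is a nef Cartier divisor.

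Step 6. The boundary.
On such a model $W$ put
$$
B=\sum_E(1-a_E+c_E)E,\qquad H=\sum_Ec_EE=K_W+B+M_W.
$$
The sums are finite, since $a_E=1$ and $c_E=0$ for almost all $E\subset W$.

We control the coefficients as Fujino and Mori do in \cite{FM}. Let $D$ attain the minimum in $c_E$, and let $e=e_D$. By the definitions, $0<a_E-c_E\le1/e$. By Step~4, $2Nme(a_E-c_E)$ is an integer. So the coefficients of $B$ lie in
$$
\Theta=\Big\{1-\frac{j}{2Nme}\ \Big|\ j,e\in\Z,\ 1\le j\le2Nm,\ e\ge1\Big\}\subset[0,1).
$$
This set has the descending chain condition and depends only on $Nm$.

The valuation of a prime divisor of $X$ restricts on $I_0$ to the trivial valuation or to a multiple of a divisorial one. Only finitely many prime divisors of $X$ have center of codimension at least $2$ on $W_0$. So we can choose $W$ such that each prime divisor of $X$ dominates either $W$ or a prime divisor of $W$. After a further log resolution, $B$ has simple normal crossing support. Then $(W,B)$ is log canonical.

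The invariant elements of $\sR_{mk}$ form the line $I_0\sigma^k$. They are regular along the divisors which dominate $W$. By (\ref{regular}) and the choice of $W$,
\begin{equation}\label{invariants}
R_{mk}(X)^G=\sigma^k\,H^0(W,\lfloor kmH\rfloor).
\end{equation}

Write finitely many generators of $I_0$ as ratios of pluricanonical forms with a common denominator. Replace this denominator by the $m$th power of the product of its $G$-conjugates. Then the denominator and the numerators are invariant, of degree divisible by $m$. So $H$ is big, by (\ref{invariants}). Effective birationality now gives a bounded $l$ with
$$
\vol(H)\ge l^{-\kappa}.
$$

Step 7. Counting forms.
Let $h_1,\dots,h_{|\overline G|}$ be a basis of $I$ over $I_0$. Choose $j>0$ and $0\ne s\in R_j(X)$ such that every $h_is$ lies in $R_j(X)$. By (\ref{invariants}), the subspaces
$$
h_is\,R_{mk}(X)^G\subseteq R_{mk+j}(X)
$$
are linearly independent. Letting $k\to\infty$, we get $\Ivol(X)\ge|\overline G|\vol(H)$. Therefore
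$$
|G|\le|G_0|\,l^\kappa\Ivol(X).\qedhere
$$
\end{proof}

To remove the dependence on $\beta$, we use two recent results. A smooth projective variety of nonnegative Kodaira dimension has a good minimal model \cite{OAI}; see also the introduction of \cite{HLS}. For every $d>0$ there is a number $B_d$ such that $\dim T(M)\le B_d$ whenever $M$ is a resolution of a $d$-dimensional projective variety with canonical singularities and trivial canonical class \cite[Theorem~1.1(i)]{HLS}.

\begin{cor}\label{uniform}
There is a constant $c(n)$ with the following property. Let $X$ be a smooth projective variety of dimension $n$ with $\kappa(X)\ge0$. Then $\Bir X$ and $\Aut D(X)$ generate a group of automorphisms of $R(X)$ of order at most $c(n)\Ivol(X)$.

If $K_X$ is semiample, then $\Aut D(X)$ has a normal subgroup of index at most $c(n)\Ivol(X)$ whose elements have kernels supported on $X\times_{\Proj R(X)}X$.
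\end{cor}

\begin{proof}
If $\kappa=n$, then $\beta(X)=1$. Otherwise take a good minimal model of $F$. Its canonical class is torsion of order $b$. Its index one cover has canonical singularities and trivial canonical class, and is birational to $\wt F$. So $\beta(X)\le B_{n-\kappa}$. Now apply Theorems~\ref{periods} and~\ref{hurwitz}.

For the last statement take the kernel of the action on $R(X)$, and use (\ref{support}).
\end{proof}

\begin{ex}
Let $X=C\times A$, where $A$ is an abelian variety and $C$ is a curve of genus $g\ge2$ with $84(g-1)$ automorphisms. Then $R(X)=R(C)$ and $\Ivol(X)=2g-2$, so $|G(X)|\ge42\Ivol(X)$. The genus of such curves is unbounded. Thus the linear dependence on the volume cannot be improved in any dimension.
\end{ex}

\section{Bounding partners}

A {\em Fourier--Mukai partner} of $X$ is a smooth projective variety $Y$ with $D(Y)\cong D(X)$.

\begin{con}[Kawamata {\cite[Conjecture~1.5]{K02}}]\label{kawamata}
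A smooth projective variety has only finitely many Fourier--Mukai partners up to isomorphism.
\end{con}

The conjecture holds for surfaces \cite{K02} and for varieties with ample canonical class \cite{BO}. The set of partners is always countable \cite{AT}.

\begin{ex}[Lesieutre \cite{Le}]
Some blowups of $\PP^3$ in eight points have infinitely many partners, which are again blowups of $\PP^3$ in eight points. So without an assumption on the canonical class the conjecture fails, even inside one bounded family.
\end{ex}

For birational equivalence, the passage from boundedness to finiteness is known. Shokurov \cite{Sh} treated categories of flops with bounded generators. Serebrennikov \cite{Se1}, \cite{Se2} proved that a birational class of good minimal models meets a family in a constructible set, and that its bounded subsets are finite. Period maps were used for such questions by Szendr\H{o}i \cite{Sz} and in \cite{Se1}. For smooth varieties, we extend this finiteness and constructibility to a coarser relation, which includes derived equivalence. The reduction to a dense set of fibers in Step~1 below is as in \cite{Sh} and \cite{Se2}.

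\begin{df}[Related varieties]
Two smooth projective varieties are {\em related} if they are joined by a finite chain of birational maps and derived equivalences between smooth projective varieties.
\end{df}

\begin{thm}\label{bounded}
Let $X$ be a smooth projective variety with $\kappa(X)\ge0$. Let $f\colon\sY\to S$ be a smooth projective morphism to a scheme of finite type, whose fibers $Y_z$ are connected and have good minimal models.

Then the set $S_X$ of closed points $z$ such that $Y_z$ is related to $X$ is constructible. The fibers over $S_X$ form finitely many birational classes. If the fibers of $f$ have nef canonical class, then those over $S_X$ form finitely many isomorphism classes.
\end{thm}

\begin{cor}\label{partners}
Let $X$ be a smooth projective variety with $\kappa(X)\ge0$, and let $d$ be a natural number.
\begin{description}
\item{\rm (1)} If $K_X$ is semiample, then only finitely many Fourier--Mukai partners of $X$, up to isomorphism, have a very ample divisor of degree at most $d$. Thus Conjecture~\ref{kawamata} holds for $X$ if and only if the partners of $X$ are bounded.
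\item{\rm (2)} In general, the partners of $X$ which are birational to a projective variety of degree at most $d$ form finitely many birational classes.
\end{description}
\end{cor}

Part (1) does not use \cite{OAI}. By that paper, its assumption holds whenever $K_X$ is nef.

\begin{proof}
(1) Suppose that $|mK_X|$ is free. The support of the kernel of an equivalence surjects onto both factors. So $|mK_Y|$ is free for every partner $Y$, by (\ref{support}). The smooth $n$-folds of degree at most $d$ with free $m$-canonical system are the fibers of finitely many smooth projective families. Apply Theorem~\ref{bounded} to these families.

(2) By resolution in families and Noetherian induction, the $n$-folds of degree at most $d$ are birational to fibers of finitely many smooth projective families with connected bases. By the invariance of plurigenera \cite{Si}, it suffices to consider the families all of whose fibers have nonnegative Kodaira dimension. These fibers have good minimal models by \cite{OAI}, and Theorem~\ref{bounded} applies.
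\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounded}]
Step 1. Trivializing the canonical rings.
By Noetherian induction it suffices to prove the following. If $S$ is smooth and irreducible and $S_X$ is Zariski dense, then the fibers over a dense open subset of $S$ are mutually birational, and they are mutually isomorphic in the nef case.

The sheaves $f_*\omega_{\sY/S}^m$ are locally free and commute with base change \cite{Si}. The ring $R(X)$ has finitely many homogeneous generators $s_i$, of degrees $m_i$ \cite{BCHM}. For each $z\in S_X$ choose an admissible isomorphism $\varphi_z\colon R(X)\to R(Y_z)$; it exists by Theorem~\ref{periods}. This gives points $(z,(\varphi_z(s_i))_i)$ in the total space of $\bigoplus_if_*\omega_{\sY/S}^{m_i}$.

Take an irreducible component of the Zariski closure of these points which dominates $S$. Let $S'$ be its smooth locus, and let $f'\colon\sY'\to S'$ be the induced family. The chosen points are dense in $S'$. So the relations among the $s_i$ hold for the tautological sections, and we get a homomorphism of graded algebras
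$$
\Phi\colon R(X)\otimes\sO_{S'}\to\bigoplus_mf'_*\omega_{\sY'/S'}^m.
$$
Its fiber $\Phi_z$ is an admissible isomorphism for a Zariski dense set of $z\in S'$. We shall prove that all fibers of $f'$ are birational.

Step 2. We have $\Vert\Phi_z(s)\Vert=\Vert s\Vert$ for all $z\in S'$, $m>0$ and $s\in R_m(X)$.
Fix $s\ne0$. The left side is continuous in $z$, so in this step we may shrink $S'$. Then the roots of the forms $\Phi_z(s)$ are the fibers $M_z$ of a smooth projective family. Their tautological forms give an algebraic section $\omega$ of its Hodge bundle. The primitive parts $V_z\subseteq H^n(M_z,\Q)$, with the lattices $V_z\cap L(M_z)$, form a polarized integral variation of Hodge structure $V$.

Whenever $\Phi_z$ is admissible, there is an isometric embedding of integral Hodge structures
$$
\iota_z\colon\Lambda(X_s)\to V_z\cap L(M_z),\qquad\iota_z(\omega_s)=\omega(z).
$$
It is an integral Hodge class in the variation $\Hom(\Lambda(X_s),V)$ of weight $0$. For the induced polarization its square is the rank of $\Lambda(X_s)$, independently of $z$.

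Now we use the theorem of Cattani, Deligne and Kaplan \cite[Theorem~1.1]{CDK}. For a polarized integral variation of weight $0$ over a smooth algebraic variety, it says that the integral Hodge classes of bounded square form an algebraic variety, finite over the base. In this variety take the Zariski closure of the points $(z,\iota_z)$. Let $J$ be the smooth locus of an irreducible component which dominates $S'$.

Over $J$ the tautological homomorphism $\iota$ is flat, and hence isometric everywhere. The section $\iota(\omega_s)$ is flat, and hence algebraic by the regularity of the Gauss--Manin connection. It agrees with the algebraic section $\omega$ on a Zariski dense subset of $J$, and so on all of $J$. Thus $\Vert\Phi_z(s)\Vert=\Vert s\Vert$ on the image of $J$, and by continuity on $S'$.

Step 3. Restriction to curves.
Let $C^\circ\to S'$ be a morphism from a smooth connected curve. After a finite base change, the induced family has a semistable model $g\colon\sX\to C$ over a smooth projective curve. We claim that
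$$
\deg g_*\omega_{\sX/C}^m\le0\qquad\text{for all }m>0.
$$

Let $e_i$ be a basis of $R_m(X)$. The sections $\Phi(e_i)$ are independent on every fiber, by Step~2. Their number is the rank of $f'_*\omega_{\sY'/S'}^m$, so they form a basis. Let $\eta$ be a section of $g_*\omega_{\sX/C}^m$ near a point of $C$ with local coordinate $z$. Write $\eta=\sum u_i\Phi(e_i)$ with meromorphic functions $u_i$. By Step~2, for small $z\ne0$,
$$
\Vert\eta(z)\Vert=\Big\Vert\sum u_i(z)e_i\Big\Vert\ge\varepsilon\max_i|u_i(z)|^{2/m},
$$
where $\varepsilon>0$ is a constant.

On the other hand, the form $\eta\cdot(dz)^m$ is holomorphic on $\sX$ near the central fiber, and that fiber is reduced with normal crossings. So the threshold in Lemma~\ref{growth} is at least $1$, and $\Vert\eta(z)\Vert\le|z|^{o(1)}$. Hence the $u_i$ have no poles. Thus $g_*\omega_{\sX/C}^m$ is a subsheaf of $R_m(X)\otimes\sO_C$, and the claim follows.

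Kawamata \cite[Theorem~1.1]{K85} proved that, if the geometric generic fiber of $g$ has a good minimal model, then
$$
\kappa(C,\det g_*\omega_{\sX/C}^m)\ge\mathrm{Var}(g)\qquad\text{for some }m>0.
$$
The hypothesis holds here, because the geometric generic fiber is isomorphic, as an abstract scheme, to a very general closed fiber. So $\mathrm{Var}(g)=0$. This means that, after another finite base change, the generic fiber is birational to a constant variety.

Birational equivalence specializes in smooth proper families \cite[Theorem~1]{KT}. So all fibers over $C^\circ$ are birational. Any two points of $S'$ lie on an irreducible curve, and therefore all fibers over $S'$ are birational. The image of $S'$ contains a dense open subset $S^\circ\subseteq S$. This proves the first two assertions.

Step 4. The nef case.
Fix one fiber $Y_0$ over $S^\circ$. For $z\in S^\circ$, choose a birational map $Y_z\dashrightarrow Y_0$ and an ample divisor on $Y_z$. The map is an isomorphism in codimension one, since both canonical classes are nef.

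Suppose that the transforms on $Y_0$ of the divisors chosen for $z$ and $z'$ are algebraically equivalent. Then the small map $Y_z\dashrightarrow Y_{z'}$ takes an ample divisor to an ample divisor, so it is an isomorphism. The N\'eron--Severi group of $Y_0$ is countable. Hence the fibers over $S^\circ$ form countably many isomorphism classes.

The locus of each class is the image of a scheme of isomorphisms, and so it is a countable union of constructible sets. Since $\C$ is uncountable, one of these loci contains a dense open subset of $S^\circ$.
\end{proof}

\end{document}
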